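# Universal Power Laws for the Azimuthal Asymmetry in Unpolarized Drell-Yan

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the large-$Q$ behavior of the T-odd contribution to the $\cos2\phi$ asymmetry of unpolarized Drell-Yan. Starting from transverse momentum dependent factorization and three regularity assumptions, we derive an asymptotic formula which is uniform in the transverse momentum $q$ of the muon pair. For five flavors, and up to slowly varying factors, the asymmetry decreases as $Q^{-1.08}$ at fixed $q$, rather than as $Q^{-2}$. Its maximum lies at $q\propto Q^{0.26}$, has a log-normal shape and decreases as $Q^{-0.64}$. Its average over $q$ decreases as $Q^{-1.24}$. We calculate the exponents, the logarithmic factors and the normalizations. None of them depends on the distributions at large transverse distances.

# 1 Introduction

The muons produced in the unpolarized Drell-Yan (DY) reaction

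$$AB\to\mu^+\mu^-X \tag{1}$$

show a $\cos 2\phi$ modulation [1], whose size is measured by a parameter $\nu$. Let $Q$ and $q=|\mathbf q_\perp|$ be the mass and the transverse momentum of the pair. At leading power in $q/Q$, the modulation is due to the T-odd function $h_1^\perp$ of Boer and Mulders [2]. Our subject is the dependence of this contribution on $Q$.

In the parton model there is no such dependence. Di Salvo [3] argued that the mass which normalizes $h_1^\perp$ should be replaced by $\mu_0\simeq Q/2$, and obtained

$$\nu=A_0\,q^2/Q^2 . \tag{2}$$

In QCD the question is decided by the evolution of transverse momentum dependent (TMD) distributions [4]. Current analyses of $\nu$ solve this evolution numerically, with a model for $h_1^\perp$ [5].

Less is known analytically. Parisi and Petronzio (PP) [6] showed that the azimuthally averaged cross section at $q=0$ is dominated by a saddle point, which produces a fractional power of $Q$. Becher, Neubert and Wilhelm [7] obtained its normalization and the transition to larger $q$.

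The work closest to ours is by Boer [8]. He applied the PP method, with the leading-logarithmic Sudakov factor, to asymmetries which do not vanish at $q=0$. For the others, including the $\cos2\phi$ one, this gives only a bound. For the analogous asymmetry in $e^+e^-$ annihilation he found numerically, with a model for large distances, a decrease close to $1/Q$ [8, 9]. Similar saddle points occur in exclusive reactions [10].

We take from these papers the saddle point idea and the powers which govern the moments of the Sudakov factor. The new step is an asymptotic formula for $\nu$ itself, uniform from $q=0$ up to $q\sim Q^{1-\epsilon}$ and valid with all orders of the evolution kernels included. It replaces the bound by asymptotic equalities. It also shows that three different exponents govern the asymmetry at fixed $q$, at its maximum and on average.

Sect. 2 recalls the factorized cross section. Sect. 3 describes the evolution of the correlation matrix and lists our assumptions. In sect. 4 we determine the scales which dominate the cross section. In sect. 5 we deduce the behavior of $\nu$ and discuss the limits of the result. The main estimate is proved in the appendix.

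# 2 The cross section at small transverse momentum

We consider photon exchange and use the Collins-Soper frame. At leading power, TMD factorization [4, 5, 11] gives

$$\frac{d\sigma}{d\Omega\, dx_A\,dx_B\,d^2q_\perp}\propto(1+\cos^2\theta)\,F+\sin^2\theta\cos2\phi\;H,\qquad \nu=\frac{2H}{F}, \tag{3}$$

with a common hard factor and

$$F=\int_0^\infty db\,b\,J_0(qb)\,W_f(b,Q),\qquad H=\int_0^\infty db\,b^3J_2(qb)\,W_h(b,Q). \tag{4}$$

Here $b$ is the transverse distance conjugate to $q$, and

$$W_f=\sum_i e_i^2\,f_{1A}^{\,i}\,f_{1B}^{\,\bar\imath},\qquad W_h=M_AM_B\sum_i e_i^2\,h_{1A}^{\perp i}\,h_{1B}^{\perp\bar\imath}. \tag{5}$$

The sums run over quarks and antiquarks, and $M_{A,B}$ are the hadron masses.

From now on $\nu$ denotes the leading-power quantity (3); power corrections are discussed in subsect. 5.5. We let $Q\to\infty$ at fixed momentum fractions $x_A$, $x_B$ and at a fixed number $n_f\le6$ of flavors. The symbol $\simeq$ means that the ratio of the two sides tends to 1.

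# 3 The correlation matrix and its evolution

For an unpolarized hadron, the leading projections of the quark correlation matrix in $b$-space are [12]

$$\Phi^{[\gamma^+]}=f_1(x,b),\qquad \Phi^{[i\sigma^{\alpha+}\gamma_5]}=i\epsilon_T^{\alpha\beta}b_\beta\,M h_1^\perp(x,b). \tag{6}$$

The operator fixes only the product $Mh_1^\perp$. Replacing $M$ by $\mu_0$ therefore rescales $h_1^\perp$ and leaves $\nu$ unchanged.

Both projections obey the same equations in the renormalization scale $\mu$ and in the rapidity scale $\zeta$ [4, 12]:

$$\frac{\partial\Phi}{\partial\ln\mu^2}=-\frac12\Big[\Gamma_c\ln\frac{\zeta}{\mu^2}+\gamma_V\Big]\Phi,\qquad \frac{\partial\Phi}{\partial\ln\zeta}=-\mathcal D(b,\mu)\,\Phi . \tag{7}$$

Here $\Gamma_c=C_F\alpha_s/\pi+\dots$ is the cusp anomalous dimension, $\gamma_V=-3C_F\alpha_s/2\pi+\dots$, and $\mathcal D$ is the Collins-Soper kernel. In eq. (5) one has $\mu^2=\zeta=Q^2$. Thus $W_h/W_f$ is independent of $Q$ at fixed $b$, as exploited in ref. [13]. The asymmetry depends on $Q$ only because the relevant values of $b$ do.

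Let $\Lambda$ be the QCD scale, $b_0=2e^{-\gamma_E}$ and $\mu_b=b_0/b$. We set

$$L=\ln\frac{Q^2}{\Lambda^2},\qquad \ell=\ln\frac{\mu_b^2}{\Lambda^2},\qquad y=\ln\frac{q^2}{\Lambda^2},\qquad \tau=\frac yL , \tag{8}$$

so that $q=\Lambda(Q/\Lambda)^\tau$. We also fix a short reference distance $b_r$, corresponding to $\ell=\ell_r$. The solution of eqs. (7) reads

$$W_w=e^{-S(\ell)}\,w(\ell),\qquad w=f,\,h, \tag{9}$$

where $f$ and $h$ are independent of $Q$.

For $\ell\ge\ell_r$, $f$ and $h$ are the sums (5) taken at $\mu^2=\zeta=\mu_b^2$, and

$$S(\ell)=\int_\ell^L a(\ell')\,d\ell',\qquad a(\ell)=\mathcal A(\ell)(L-\ell)+\mathcal B(\ell). \tag{10}$$

Here $\mathcal A=\Gamma_c-d'$ and $\mathcal B=\gamma_V+d$, with $d(\ell)=2\mathcal D(b,\mu_b)=O(\alpha_s^2)$. Primes on functions denote derivatives with respect to $\ell$.

For $\ell<\ell_r$, $f$ and $h$ are the sums (5) taken at the fixed scale $b_0/b_r$, and

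$$S(\ell)=S(\ell_r)+(L-\ell_r)\,g(b),\qquad g(b)=2\mathcal D(b,\mu)-2\mathcal D(b_r,\mu). \tag{11}$$

We make three assumptions.

**(a) The kernels have their perturbative form at short distances.** For $\ell\to\infty$,

$$\mathcal A=\frac c\ell\Big[1+\frac{\kappa-\beta\ln\ell}{\ell}+O\Big(\frac{\ln^2\ell}{\ell^2}\Big)\Big],\qquad \mathcal B=-\frac{3c}{2\ell}\Big[1+O\Big(\frac{\ln\ell}{\ell}\Big)\Big], \tag{12}$$

and these expansions may be differentiated three times. With $\beta_0=11-2n_f/3$, the two-loop coupling and cusp anomalous dimension give

$$c=\frac{16}{33-2n_f},\qquad \beta=\frac{102-38n_f/3}{\beta_0^2},\qquad \kappa=\frac{67/3-\pi^2-10n_f/9}{\beta_0}. \tag{13}$$

All higher orders are contained in the remainders.

**(b) The distributions vary slowly at short distances.** For large $\ell$, $w=f,h$ does not vanish, and

$$w'/w=o(\ell^{-1/2}),\qquad w^{(j)}/w\to0\quad(j=2,3,4). \tag{14}$$

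At small $b$, $f_1$ reduces to the collinear density and $h_1^\perp$ to a twist-three quark-gluon correlation, both at the scale $\mu_b$ [12]. Each derivative then brings a factor $\alpha_s\sim1/\ell$, so eq. (14) is a weak requirement. The condition $h\neq0$ says that the twist-three term is present and does not cancel in the flavor sum. Eq. (14) implies $\ln|w|=o(\sqrt\ell)$, so $w$ cannot change a power of $Q$.

**(c) Large distances are not singular.** The function $g$ is bounded from below, and $b|f|$ and $b^5|h|$ are integrable over $b>b_r$. The kernel may saturate or grow at any rate, and the distributions may have any shape or sign in this region.

These assumptions are preserved if $\ell_r$ is increased. We may therefore suppose that, for $\ell\ge\ell_r$,

$$\mathcal A>0,\quad \mathcal A'<0,\quad \mathcal B<0,\quad \mathcal B'<\mathcal A,\quad |w'/w|\le1/8 . \tag{15}$$

Then $a(\ell)$ is decreasing on $[\ell_r,L]$ and negative for $\ell\ge L$.

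# 4 Determining the dominant scales

We define

$$X_n^w(\ell)=e^{-n\ell-S(\ell)}\,w(\ell),\qquad K_n(v)=\Gamma(n)\,(2/v)^{n-1}J_{n-1}(v). \tag{16}$$

The kernels satisfy $|K_n|\le1$ and $K_n(v)=1+O(v^2)$. Eqs. (3) and (4) become

$$\nu=\frac{b_0^4\,q^2}{4\Lambda^4}\;\frac{\int d\ell\,X_3^h(\ell)\,K_3(qb)}{\int d\ell\,X_1^f(\ell)\,K_1(qb)} . \tag{17}$$

We need only $X_1^f$ and $X^h_{1,2,3}$, and we drop the index $w$ where possible. First we study these functions, then we include the Bessel kernels.

## 4.1 The saddle points

At fixed $\ell$, eqs. (10) and (12) give $S=cL\ln L+O(L)$. Assumption (c) then implies

$$\int_{-\infty}^{\ell_r+1}|X_n|\,d\ell\le e^{-cL\ln L+O(L)} . \tag{18}$$

Large distances are thus suppressed by more than any power of $Q$.

For $\ell=tL$, uniformly on compact sets of $t>0$, one has instead

$$\frac SL\to c\,(t-1-\ln t),\qquad a\to c\,\frac{1-t}{t},\qquad L\,a'\to-\frac{c}{t^2}. \tag{19}$$

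For real $n\in[0,3]$ and large $L$, the equation $a(\ell_n)=n$ has a unique solution in $[\ell_r,L]$, and

$$\frac{\ell_n}{L}\to t_n=\frac{c}{c+n}. \tag{20}$$

Now let $n=1,2,3$, and set

$$\ell=\ell_n+\sigma_nz,\qquad \sigma_n=\frac{\sqrt{cL}}{c+n}. \tag{21}$$

By eqs. (14) and (19), for bounded $z$,

$$\frac{d\ln|X_n|}{dz}=\sigma_n\Big[a(\ell)-n+\frac{w'}{w}\Big]\to-z . \tag{22}$$

For large $L$, this derivative is at most $-1$ for all $z\ge2$. It is at least $1$ for all $z\le-2$ with $\ell\ge\ell_r$. For $\ell\ge\ell_n/2$ both statements follow from the properties of $a$ noted after eq. (15), since $\sigma_nw'/w\to0$ uniformly there. For $\ell<\ell_n/2$ one has $a-n\ge c+n-o(1)$, while $|w'/w|\le1/8$. Therefore, for $\ell\ge\ell_r$,

$$\frac{X_n(\ell)}{X_n(\ell_n)}\to e^{-z^2/2},\qquad 0<\frac{X_n(\ell)}{X_n(\ell_n)}\le Ce^{-|z|}. \tag{23}$$

Here and below $C$ denotes constants independent of $Q$. Dominated convergence and eq. (18) yield

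$$\int X_n\,d\ell\simeq\sqrt{2\pi}\,\sigma_n\,U_n\,w(\ell_n),\qquad U_n=e^{-n\ell_n-S(\ell_n)} . \tag{24}$$

To calculate $U_n$, we insert eq. (12) into $a(\ell_n)=n$ and multiply by $\ell_n$. In the correction term we use $c(L-\ell_n)/\ell_n=n+O(\ln L/L)$. Uniformly for $0\le n\le3$, we get

$$\ell_n=t_n\Big(L-\frac32\Big)+(1-t_n)\big[\kappa-\beta\ln(t_nL)\big]+O\Big(\frac{\ln^2L}{L}\Big). \tag{25}$$

The exponent of $U_n$ is stationary in $\ell$ at $\ell_n$, so $d\ln U_n/dn=-\ell_n$. Moreover $U_0\to1$, because $L-\ell_0$ is bounded. Integrating eq. (25) over $n$ gives

$$U_n\simeq C_n\Big(\frac{\Lambda^2}{Q^2}\Big)^{p_n}L^{\beta(n-p_n)},\qquad p_n=c\ln\Big(1+\frac nc\Big), \tag{26}$$

$$\ln C_n=\frac32\,p_n-\kappa\,(n-p_n)+\beta\int_0^n dm\,(1-t_m)\ln t_m . \tag{27}$$

The number $p_1$ is the PP exponent. Terms beyond two loops do not affect even the constant $C_n$.

As a check, take $\mathcal A=c/\ell$, $\mathcal B=-3c/2\ell$ and $w=1$. The integral of $X_n$ over $\ell>0$ is then exactly $e^{cL}L^{-N}\Gamma(N+1)/(c+n)^{N+1}$, with $N=c(L-3/2)$. Stirling's formula reproduces eqs. (24), (26) and (27) with $\kappa=\beta=0$.

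## 4.2 The Bessel kernels

For $y>\ell_n$ the kernel oscillates at the saddle point, and the integral is determined by cancellations. Nevertheless, the kernel can be replaced by a cut at $b=b_0/q$ and a known factor. Define

$$T_n(y)=\int_y^\infty X_n\,d\ell,\qquad G_k(\eta)=e^{2\gamma_E\eta}\,\frac{\Gamma(k)\,\Gamma(1+\eta)}{\Gamma(k-\eta)} . \tag{28}$$

Set $\eta_n=n-a(y)$ for $y>\ell_n$, and $\eta_n=0$ otherwise. In the appendix we prove that, for any $\epsilon>0$,

$$\int X_n\,K_n(qb)\,d\ell\simeq G_n(\eta_n)\,T_n(y)\qquad\text{uniformly for }\tau\le1-\epsilon . \tag{29}$$

We also prove the following limits. Suppose that $y\le L$, that $y/L\to\tau\in(t_n,1]$, and that $k$ is an integer with $n\le k\le2n$. Then

$$\frac{\int X_nK_k(qb)\,d\ell}{X_n(y)}\to\frac{G_k(\eta)}{\eta},\qquad \frac{T_n(y)}{X_n(y)}\to\frac1\eta,\qquad \eta=n-c\,\frac{1-\tau}{\tau}. \tag{30}$$

For $n=k=1$, the first limit is the familiar factor of momentum-space resummation, with its spurious pole at $\eta=0$ [7, 14]. Eq. (29) holds across that pole.

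Finally we need the size of $T_n$. For $y\le\ell_n$, it lies asymptotically between one half and the whole of the integral (24). For $\ell_n\le y\le L$, the ratio $T_n(y)/X_n(y)$ is at most $C\sigma_n$, by eq. (22) and the bounds following it. The same ratio is at least a positive constant, since $X_n'/X_n$ is bounded on $[y,y+1]$. Hence, by eq. (19),

$$-\frac{\ln|T_n|}{L}=E_n\big(\max\{\tau,t_n\}\big)+o(1),\qquad E_n(t)=nt+c\,(t-1-\ln t). \tag{31}$$

The function $E_n$ has its only minimum at $t_n$, where it equals $p_n$.

# 5 Azimuthal asymmetry

Substituting eq. (29) into eq. (17) gives our main result. Under assumptions (a)–(c), uniformly for $0<q\le\Lambda(Q/\Lambda)^{1-\epsilon}$,

$$\boxed{\;\nu\simeq\frac{q^2}{4}\,\frac{G_3(\eta_3)}{G_1(\eta_1)}\;\frac{\int_0^{b_0/q}db\,b^5\,W_h(b,Q)}{\int_0^{b_0/q}db\,b\,W_f(b,Q)}\;} \tag{32}$$

In particular, for large $Q$ the asymmetry has no node in this range. Its sign is that of $h/f$ at short distances.

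By eq. (31), $|\nu|=(\Lambda^2/Q^2)^{P(\tau)+o(1)}$, where

$$P(\tau)=\begin{cases}p_3-p_1-\tau, & \tau\le t_3,\\[2pt] E_2(\tau)-p_1, & t_3\le\tau\le t_1,\\[2pt] \tau, & t_1\le\tau<1 .\end{cases} \tag{33}$$

We examine the three regions in turn.

## 5.1 Fixed transverse momentum

For $\tau\le t_3-\epsilon$, which includes any fixed $q$, both integrals are given by eq. (24). Then

$$\nu\simeq\frac{b_0^4}{4}\,\frac{c+1}{c+3}\,\frac{C_3}{C_1}\;\frac{q^2\,h(\ell_3)}{\Lambda^4f(\ell_1)}\;L^{\beta(2-p_3+p_1)}\Big(\frac{\Lambda^2}{Q^2}\Big)^{p_3-p_1}, \tag{34}$$

where

$$p_3-p_1=c\ln\frac{c+3}{c+1}<\frac{2c}{c+1}<1 . \tag{35}$$

The factor $q^2$ of eq. (2) is recovered, but the decrease with $Q$ is strictly slower than $Q^{-2}$. To mimic eq. (34) with functions that do not evolve, one would need $\mu_0\propto Q^{0.54}$ for $n_f=5$. This is close to the geometric mean of the hadron mass and of the value proposed in ref. [3].

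Notice also that $h$ and $f$ are probed at two different scales, both much lower than $Q$.

## 5.2 The maximum

For $t_3+\epsilon\le\tau\le t_1-\epsilon$ we use eq. (30) in the numerator and eq. (24) in the denominator. Since $q^2X_3(y)=\Lambda^2X_2(y)$, we get

$$\nu\simeq\frac{b_0^4}{4\Lambda^2}\,\frac{G_3(\eta_3)}{\eta_3}\,\frac{X_2^h(y)}{\sqrt{2\pi}\,\sigma_1U_1f(\ell_1)} . \tag{36}$$

The function $P$ has its only minimum at $t_2$, so the maximum of $|\nu|$ lies in this region. Here $G_3/\eta_3$ is bounded, and eq. (23) applies to $X_2$. The maximum therefore occurs at $y=\ell_2+o(\sigma_2)$, that is, at

$$q_{\max}=\Lambda\,(Q/\Lambda)^{c/(c+2)+o(1)} . \tag{37}$$

For $y-\ell_2=O(\sigma_2)$ one has $\eta_3\to1$, and $G_3(1)=8/b_0^2$. Hence

$$\nu\simeq\nu_{\max}\exp\Big[-\frac{(y-\ell_2)^2}{2\sigma_2^2}\Big], \tag{38}$$

$$\nu_{\max}\simeq\frac{2b_0^2\,(c+1)}{\sqrt{2\pi c}}\,\frac{C_2}{C_1}\;\frac{h(\ell_2)}{\Lambda^2f(\ell_1)}\;L^{\beta(1-p_2+p_1)-1/2}\Big(\frac{\Lambda^2}{Q^2}\Big)^{p_2-p_1}. \tag{39}$$

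The power $p_2-p_1$ is the one obtained by replacing $J_2$ with $J_0$ and setting $q=0$, as in the bound of ref. [8]. It is attained at the moving maximum, with an extra factor $L^{-1/2}$, but at no fixed $q$.

## 5.3 The tail

For $t_1+\epsilon\le\tau\le1-\epsilon$, eq. (30) applies to both integrals. Using $b_0^4e^{4\gamma_E}=16$, we obtain

$$\nu\simeq8\,(1-a)(2-a)\,\frac{h(y)}{q^2f(y)},\qquad a=c\,\frac{\ln(Q^2/q^2)}{\ln(q^2/\Lambda^2)} . \tag{40}$$

The power $1/q^2$ agrees with the fixed-order twist-three analysis [15]. Resummation supplies the factor $(1-a)(2-a)/2$.

## 5.4 The average over transverse momentum

Let $\langle\nu\rangle$ be the mean of $\nu$, weighted with the cross section, over $q\le q_c=\rho Q$, with $0<\rho<1$ fixed. Setting $v=q_cb$, we have

$$\int_0^{q_c}dq\,qJ_0(qb)=\frac{q_c^2}{2}K_2(v),\qquad \int_0^{q_c}dq\,qJ_2(qb)=\frac{2-2K_1(v)-\frac12v^2K_2(v)}{b^2}. \tag{41}$$

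We apply eq. (30) at $y=\ln(q_c^2/\Lambda^2)$, where $\tau\to1$ and $S(y)\to0$.

The case $(n,k)=(1,2)$, with $G_2(1)=4/b_0^2$, gives $\int dq\,qF\simeq f(L)$. The cases $(1,1)$ and $(2,2)$ show that the two Bessel terms in $\int dq\,qH$ are $O(h(L)/Q^2)$. The remaining term is given by eq. (24), and it dominates because $p_1<1$. Therefore

$$\langle\nu\rangle\simeq\frac{2b_0^2\sqrt{2\pi c}}{c+1}\,C_1\;\frac{h(\ell_1)}{\Lambda^2f(L)}\;L^{\beta(1-p_1)+1/2}\Big(\frac{\Lambda^2}{Q^2}\Big)^{p_1}. \tag{42}$$

The integrated T-odd effect is thus a power correction with a fractional exponent. It is asymptotically larger than an ordinary twist-four term and independent of the cut $\rho$.

Table 1 collects the exponents.

| $n_f$ | fixed $q$: $2(p_3-p_1)$ | maximum: $2(p_2-p_1)$ | average: $2p_1$ | $t_3$ | $t_2$ | $t_1$ |
|---|---|---|---|---|---|---|
| 3 | 0.964 | 0.578 | 1.172 | 0.165 | 0.229 | 0.372 |
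| 4 | 1.021 | 0.609 | 1.204 | 0.176 | 0.242 | 0.390 |
| 5 | 1.084 | 0.645 | 1.240 | 0.188 | 0.258 | 0.410 |
| 6 | 1.156 | 0.685 | 1.277 | 0.203 | 0.276 | 0.432 |

Table 1: The powers of $1/Q$ in eqs. (34), (39) and (42), and the exponents of the scales $\Lambda(Q/\Lambda)^{t_n}$.

## 5.5 Comparison with the $Q^{-2}$ law

The measured asymmetry also contains T-even power corrections, due to gluon radiation and kinematics. The known ones are of order $q^2/Q^2$ [5, 16], which corresponds to the exponent $1-\tau$ in the notation of eq. (33).

The function $P(\tau)+\tau$ is nondecreasing and equals $2\tau$ for $\tau\ge t_1$, where $t_1<1/2$. Hence $P(\tau)<1-\tau$ precisely when $\tau<1/2$. A term of the form (2) therefore prevails only for $q$ above $\sqrt{\Lambda Q}$, up to slowly varying factors. This crossing point is expected from fixed-order power counting [15]. Eq. (33) shows that Sudakov suppression does not reverse the ordering at any smaller $q$.

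Two limitations should be kept in mind.

- We have not derived a bound on all power corrections. Eqs. (34) and (40) describe the full asymmetry for $\tau<1/2$ provided those corrections are of order $q^2/Q^2$, up to logarithms. The region of the maximum needs less: since $p_1<p_2<1$ for $n_f\le6$, corrections to $F$ and $H$ of order $Q^{-2+o(1)}$ leave eqs. (38) and (39) intact. Eq. (42) refers to the T-odd part only.

- The approach to the limit is slow. For $\Lambda=0.2$ GeV and $Q=90$ GeV, the scales $\Lambda(Q/\Lambda)^{t_3}$ and $\Lambda(Q/\Lambda)^{t_2}$ are only about 0.6 and 1 GeV. Our formulae are therefore not a fit to the fixed-target data [1], and they do not exclude eq. (2) as an approximate description over a short range of $Q$.

In conclusion, the T-odd asymmetry is asymptotically neither constant nor proportional to $Q^{-2}$. It follows eq. (32), with powers fixed by the single number $c=16/(33-2n_f)$ and normalizations fixed by collinear distributions.

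# Appendix

We prove eqs. (29) and (30). If eq. (29) were not uniform, it would fail along a sequence with $L\to\infty$ on which $y/L$ has a limit $\tau\in[-\infty,1-\epsilon]$. It is therefore enough to consider such sequences. For eq. (30) we also allow $\tau=1$, with $y\le L$.

**The case $\tau<t_n$.** Here $(y-\ell_n)/\sigma_n\to-\infty$, and $qb\to0$ at any fixed $z$. By eqs. (18) and (23) and dominated convergence, both sides of eq. (29) are asymptotic to the integral (24).

**Estimates for $\tau\ge t_n$.** Now $|X_n(y)|\ge e^{-CL}$. By eq. (18) we may multiply $X_n$, with negligible error, by a fixed smooth function $\chi(\ell)$ which rises from 0 at $\ell_r$ to 1 at $\ell_r+1$. We set

$$u=\ell-y,\qquad qb=b_0e^{-u/2},\qquad \psi(u)=\chi(y+u)\,\frac{X_n(y+u)}{X_n(y)}\ge0, \tag{A.1}$$

and $\eta=n-c(1-\tau)/\tau\in[0,n]$.

For $j\le4$, the ratio $X_n^{(j)}/X_n$ is a polynomial in $a,a',a'',a'''$ and in the ratios $w^{(i)}/w$. By eqs. (12), (14) and (19), at fixed $u$,

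$$\psi^{(j)}(u)\to(-\eta)^je^{-\eta u}. \tag{A.2}$$

For $u>0$ these polynomials are bounded. Moreover $a(\ell)\le\max\{a(y),0\}$, and $w'/w\to0$ uniformly. Thus

$$|\psi^{(j)}(u)|\le C\,e^{-(\eta-o(1))u},\qquad u>0 . \tag{A.3}$$

For $u<0$ and $\ell\ge\ell_r$, one has $a(\ell)\ge a(L)=o(1)$ and $|w'/w|\le1/8$. Therefore $X_n(y+u)/X_n(y)\le e^{(n+1/8+o(1))|u|}$. In addition, $a$ and its first three derivatives are $O(L/\ell)$, and $L/\ell\le Cy/\ell\le C(1+|u|)$. Absorbing the powers of $|u|$ into the exponential, we get

$$|\psi^{(j)}(u)|\le C\,e^{(n+3/16)|u|},\qquad u<0 . \tag{A.4}$$

Next we exploit the oscillations. The relation $\frac{d}{dv}(v^kJ_k)=v^kJ_{k-1}$ is equivalent to

$$K_k=\Big(1-\frac1k\frac{d}{du}\Big)K_{k+1}. \tag{A.5}$$

Repeated integration by parts gives

$$\int\psi\,K_k\,du=\int(\Pi\psi)\,K_{2n+1}\,du,\qquad \Pi=\prod_{j=k}^{2n}\Big(1+\frac1j\frac{d}{du}\Big). \tag{A.6}$$

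There are no boundary terms, because $\psi$ vanishes for $\ell\le\ell_r$ and decays exponentially, with its derivatives, for $\ell>L$. The operator $\Pi$ has order at most $n+1\le4$.

Since $|J_{2n}(v)|\le Cv^{-1/2}$, the new kernel satisfies

$$|K_{2n+1}|\le Ce^{-(n+1/4)|u|}\quad(u<0),\qquad |K_{2n+1}-1|\le Ce^{-u}\quad(u>0). \tag{A.7}$$

The integrand on the right of eq. (A.6) is therefore bounded by $Ce^{-|u|/16}$ for $u<0$.

**The case $\tau>t_n$.** Here $\eta>0$, and dominated convergence applies on the whole line:

$$\int\psi K_k\,du\to\prod_{j=k}^{2n}\Big(1-\frac\eta j\Big)\int e^{-\eta u}K_{2n+1}\,du . \tag{A.8}$$

We use the standard integral

$$\int_0^\infty v^{s-1}J_m(v)\,dv=2^{s-1}\,\frac{\Gamma\big(\frac{m+s}2\big)}{\Gamma\big(\frac{m-s}{2}+1\big)},\qquad -m<s<\frac32 ,$$

with $m=2n$ and $s=2\eta-2n$. It shows that the last integral in eq. (A.8) equals $G_{2n+1}(\eta)/\eta$. Since $(1-\eta/j)\,G_{j+1}=G_j$, the limit is $G_k(\eta)/\eta$. Eqs. (A.2) and (A.3) also give $\int_0^\infty\psi\,du\to1/\eta$. This proves eq. (30).

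For $\tau<1$ one has $\eta<n$, hence $G_n(\eta)>0$. Dividing the two limits then gives eq. (29).

**The case $\tau=t_n$.** Here $\eta=0$, and we take $k=n$. Denoting the step function by $\Theta$, we write eq. (A.6) as

$$\int\psi K_n\,du=\int_0^\infty\psi\,du+\int_0^\infty(\Pi-1)\psi\,du+\int(\Pi\psi)\,\big[K_{2n+1}-\Theta(u)\big]\,du . \tag{A.9}$$

The second term is the integral of a total derivative, so it is bounded by eq. (A.2) at $u=0$. The third term is bounded by eqs. (A.3), (A.4) and (A.7). The first term equals $T_n(y)/X_n(y)$. It tends to infinity by Fatou's lemma, since $\psi\to1$ pointwise.

The left side is therefore asymptotic to the first term. As $G_n(\eta_n)\to G_n(0)=1$, eq. (29) holds in this case too, and the proof is complete.

# References

[1] S. Falciano et al., Z. Phys. C 31 (1986) 513; M. Guanziroli et al., Z. Phys. C 37 (1988) 545; J. S. Conway et al., Phys. Rev. D 39 (1989) 92.

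[2] D. Boer and P. J. Mulders, Phys. Rev. D 57 (1998) 5780; D. Boer, Phys. Rev. D 60 (1999) 014012.

[3] E. Di Salvo, *$Q^2$ Dependence of the Azimuthal Asymmetry in Unpolarized Drell-Yan*, arXiv preprint (July 2004).

[4] J. C. Collins, D. E. Soper and G. Sterman, Nucl. Phys. B 250 (1985) 199; J. C. Collins, *Foundations of Perturbative QCD*, Cambridge University Press (2011).

[5] S. Piloñeta and A. Vladimirov, arXiv:2407.06277; see also N. Gramotkov and O. Teryaev, arXiv:2609.20362.

[6] G. Parisi and R. Petronzio, Nucl. Phys. B 154 (1979) 427; see also R. K. Ellis and S. Veseli, hep-ph/9706526.

[7] T. Becher, M. Neubert and D. Wilhelm, arXiv:1109.6027.

[8] D. Boer, Nucl. Phys. B 603 (2001) 195, hep-ph/0102071.

[9] D. Boer, Nucl. Phys. B 806 (2009) 23, arXiv:0804.2408; arXiv:1304.5387.

[10] T. Gousset, B. Pire and J. P. Ralston, hep-ph/9504281.

[11] S. Arnold, A. Metz and M. Schlegel, Phys. Rev. D 79 (2009) 034005.

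[12] F. Rein, S. Rodini, A. Schäfer and A. Vladimirov, arXiv:2209.00962.

[13] D. Boer, L. Gamberg, B. Musch and A. Prokudin, JHEP 10 (2011) 021.

[14] S. Frixione, P. Nason and G. Ridolfi, Nucl. Phys. B 542 (1999) 311.

[15] J. Zhou, F. Yuan and Z.-T. Liang, Phys. Lett. B 678 (2009) 264; for the analogous power counting in leptoproduction, A. Bacchetta, D. Boer, M. Diehl and P. J. Mulders, arXiv:0803.0227.

[16] J. C. Collins, Phys. Rev. Lett. 42 (1979) 291; D. Boer and W. Vogelsang, Phys. Rev. D 74 (2006) 014004; I. Balitsky, JHEP 05 (2021) 046.
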